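# The Online Knapsack Problem with Departures: One Trace Suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun et al. showed that the online knapsack problem with departures has competitive ratio $\Theta(\ln(\alpha\theta))$, where $\alpha$ and $\theta$ measure the spread of durations and value densities. They also set the goal of using data to perform near-optimally on typical instances while keeping this worst-case bound. We achieve that goal for independent items with arbitrary, unknown and non-identical distributions, given a single historical trace. If items start on arrival and use at most an $\varepsilon$ fraction of a knapsack, our polynomial-time algorithm earns a $1-O(\sqrt\varepsilon)$ fraction of the expected offline optimum. The loss does not depend on the durations, the values, the horizon or the number of knapsacks. With $M$-dimensional sizes and advance reservations, the loss is $O(\sqrt{\varepsilon\ln(2M\kappa)})$, where $\kappa\le 1+\alpha$ measures the lead time. This is order-optimal in every parameter, even among algorithms that know the distributions. We also obtain a constant competitive ratio for one-dimensional items of arbitrary size that start on arrival.

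## 1 Problem Statement

We use the model of online knapsack with departures (OKD) from Sun et al. [1]. There are $K$ knapsacks and time is slotted. Each knapsack has $M$ dimensions, and every capacity is normalized to one. Item $n\in[N]$ is described by
$$\mathcal I_n=\{a_n,\{w_{nk},v_{nk},\mathcal T_{nk}\}_{k\in[K]}\}.$$
It arrives in slot $a_n$. If assigned to knapsack $k$, it earns $v_{nk}\ge0$ and occupies $w_{nk}\in[0,1]^M$ during the slots $\mathcal T_{nk}=\{s_{nk},\dots,s_{nk}+d_{nk}-1\}$. We write $v_k(\mathcal I_n)=v_{nk}$ for its value and $\omega_{kmt}(\mathcal I_n)=w_{nkm}\mathbf 1\{t\in\mathcal T_{nk}\}$ for its load.

Items are revealed with their indices in order of arrival time, with ties broken by index. Each must be assigned or declined immediately and irrevocably. The fractional offline problem with capacity $C$ is
$$
\begin{aligned}
\mathrm{LP}_C(\mathcal I)=\max_{x\ge0}\quad&\sum\nolimits_{n,k}v_k(\mathcal I_n)\,x_{nk}\\
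\text{s.t.}\quad&\sum\nolimits_n\omega_{kmt}(\mathcal I_n)\,x_{nk}\le C&&\forall k,m,t,\\
&\sum\nolimits_kx_{nk}\le1&&\forall n.
\end{aligned}
$$
Write $\mathrm{LP}=\mathrm{LP}_1$, and let $\mathrm{OPT}\le\mathrm{LP}$ be the integral optimum. An online algorithm must always produce a feasible integral solution. Its value is $\mathrm{ALG}$, and its competitive ratio is the supremum of $\mathbb E[\mathrm{OPT}]/\mathbb E[\mathrm{ALG}]$ over all distributions satisfying the following assumptions.

**Assumption 1 (One trace).** Each item $\mathcal I_n$ has its own unknown distribution, with finite expected values. The algorithm is given in advance one sample $\mathcal H_n$ from each distribution. The $2N$ variables $\mathcal I_n,\mathcal H_n$ are independent.

**Assumption 2 (Durations and lead times).** For all $n,k$, we have $d_{nk}\in[\underline D_k,\overline D_k]$ and $0\le s_{nk}-a_n\le L_k$. Set
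$$\alpha_k=\overline D_k/\underline D_k,\qquad \alpha=\max_k\alpha_k,\qquad \kappa=1+\max_k\min\{\alpha_k,\ L_k/\underline D_k\}.$$

**Assumption 3 (Item sizes).** For all $n,k,m$, we have $w_{nkm}\le\varepsilon\le1$.

The algorithm knows $\varepsilon$ and $\kappa$. If items start on arrival, then $\kappa=1$, whatever the durations are. With unrestricted reservations, $\kappa\le1+\alpha$. The attributes of a single item may be arbitrarily correlated, and value densities need not be bounded.

## 2 Algorithms & Main Results

Set
$$\eta=7\sqrt{\varepsilon\ln(2M\kappa)},$$
and suppose that $\eta\le1/160$.

A *split* is a partition $\pi=(B,V,W)$ of $[N]$ into *training*, *validation* and *live* indices. Its *hybrid instance* $\mathcal U$ has $\mathcal U_n=\mathcal H_n$ for $n\in B\cup V$ and $\mathcal U_n=\mathcal I_n$ for $n\in W$.

For item information $U$, solve $\mathrm{LP}_{1/3}$ on the items $\{\mathcal H_i\}_{i\in B\setminus\{n\}}$ together with $U$ at index $n$. Let $z^B_n(U)\in[0,1]^K$ be row $n$ of the lexicographically largest optimal solution. The *validation load* of the split is
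$$G^\pi_{kmt}=\sum_{n\in V}z^B_{nk}(\mathcal H_n)\,\omega_{kmt}(\mathcal H_n).$$

---

**Algorithm 1: Cross-validated assignment**

1. Draw $Q=\lceil (N/\eta)^2\ln(N^2KM/\eta)\rceil$ independent uniformly random splits. Take the three cyclic rotations of each, giving $3Q$ splits.
2. Let $\bar G=\frac1Q\sum_\pi G^\pi$. If some $\bar G_{kmt}>1+\eta$, *abort* and decline every item.
3. For each split $\pi$ and knapsack $k$, run a copy of Algorithm 2 on the items $\{\mathcal U_n\}_{n\in V\cup W}$ in arrival order. Request $n$ has the interval of $\mathcal U_n$ in knapsack $k$, and the size of $\mathcal U_n$ in that knapsack multiplied by $z^B_{nk}(\mathcal U_n)$. Its other parameters are
$$p=\tfrac12,\qquad \xi=\mathbf 1\{n\in W\},\qquad c=\mathbf 1\{n\in V\}.$$
Call the output $y^\pi_{nk}$.
4. When $\mathcal I_n$ arrives, advance the copies in which $n$ is live through request $n$, and compute
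$$\bar x_{nk}=\frac1Q\sum_{\pi:\,n\in W}z^B_{nk}(\mathcal I_n)\,y^\pi_{nk}.$$
5. Draw at most one knapsack, choosing $k$ with probability $p_{nk}=(1-90\eta)\bar x_{nk}$. Each knapsack $k$ has one further copy of Algorithm 2. Send it a request with interval $\mathcal T_{nk}$, size $w_{nk}$, $p=c=p_{nk}$ and $\xi=\mathbf 1\{k\text{ was drawn}\}$. Its output is the decision $x_{nk}$.

---

**Algorithm 2: Credit-based admission control**

*Input.* A sequence of requests $j=1,2,\dots$. Each has an interval $\mathcal T_j$, a size $b_j\in[0,\varepsilon]^M$, a rate $p_j\in[0,1]$, a demand bit $\xi_j\in\{0,1\}$ and a credit $c_j\in[0,1]$.

*Levels.* Let $\ell^*$ be the largest integer with $2^{\ell^*}\eta\le1/2$. For $0\le\ell\le\ell^*$, put $f_\ell=2^\ell\eta$ and $\delta_\ell=(\ell+1)2^{-\ell}\eta$.

For each request $j$:

1. Draw an independent uniform $u_j\in[0,1]$. Set $\xi_j^\ell=\xi_j\mathbf 1\{u_j>f_\ell\}$ and
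$$Y^\ell_{jm}=b_{jm}(\xi^\ell_j-c_j),\qquad \tilde Y^\ell_{jm}=b_{jm}\big((1-f_\ell)p_j-c_j\big).$$
2. Let $A_j(t)=\{i<j:t\in\mathcal T_i\}$ and $P_m(A)=\sum_{i\in A}b_{im}p_i$. A *suffix* of $A$ is a set of the form $A\cap[i,\infty)$. Request $j$ *passes level* $\ell$ if, for every $m$, every $t\in\mathcal T_j$ and every suffix $S$ of $A_j(t)$,
$$\max\Big\{\sum_{i\in S}Y^\ell_{im},\ \sum_{i\in S}\tilde Y^\ell_{im}\Big\}\le\delta_\ell\big(2+P_m(A_j(t))\big).\tag{1}$$
3. Let $\ell(j)$ be the smallest level passed, and output $y_j=\xi_j^{\ell(j)}$. If no level is passed, set $\ell(j)=\infty$ and output $y_j=0$.

---

Algorithm 1 is online, because every request preceding a live item comes from the trace or from an item already revealed. Each index is live in exactly $Q$ splits, so $\sum_k\bar x_{nk}\le1$ and Step 5 is well defined. The set $A_j(t)$ takes $O(j)$ distinct values as $t$ varies, so the running time is polynomial in the input size and $1/\varepsilon$. If $\varepsilon<1/N$, all items fit and the problem is trivial.

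A rule learned from one training set may overload a knapsack on fresh items. Algorithm 2 only ensures that the admitted live load of a split is not much larger than its validation load. Feasibility comes from averaging. For every fixed trace, the validation load averaged over all splits equals the training load averaged over all splits, and the latter is feasible in all slots simultaneously. The capacity requirement therefore involves no union bound over time.

**Theorem 1.** *Under Assumptions 1–3, if $\eta\le1/160$, then Algorithm 1 is always feasible and*
$$\mathbb E[\mathrm{ALG}]\ge(1-160\eta)\,\mathbb E[\mathrm{LP}(\mathcal I)]\ge\Big(1-O\big(\sqrt{\varepsilon\ln(2M\kappa)}\big)\Big)\mathbb E[\mathrm{OPT}].$$

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. For all $\varepsilon,M,\underline D,\overline D,L$, there are distributions for one knapsack, satisfying Assumptions 1–3, on which every online algorithm has*
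$$\mathbb E[\mathrm{ALG}]\le\Big(1-c\min\big\{1,\sqrt{\varepsilon\ln(2M\kappa)}\big\}\Big)\mathbb E[\mathrm{OPT}].$$
*This holds even if the algorithm knows the distributions.*

For $\eta\le1/320$, the optimal competitive ratio is thus $1+\Theta(\sqrt{\varepsilon\ln(2M\kappa)})$, both with one trace and with full knowledge of the distributions. The constants are large and we have not optimized them. Two further results remove the size restriction and protect against a misleading trace.

**Theorem 3.** *Under Assumptions 1–2, with arbitrary item sizes, there is an $O(M+\ln\kappa)$-competitive algorithm. In particular, the ratio is an absolute constant for one-dimensional items that start on arrival.*

For the last result, let $M=1$ and suppose that value densities $v_{nk}/(w_{nk}d_{nk})$ lie in $[1,\theta]$. Theorem 1 of [1] gives a parameter $\gamma=O(\ln(2\alpha\theta))$ and a deterministic algorithm that is $O(\ln(2\alpha\theta))$-competitive on every instance whose sizes are at most $(\ln2)/\gamma$ times the capacity.

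**Theorem 4.** *In this setting, let $\beta\in(0,1/2]$ and $\varepsilon\le\beta\min\{1/2,(\ln2)/\gamma\}$. One online algorithm satisfies both of the following.*

1. *For every instance, every trace and every outcome of its coins, $\mathrm{OPT}\le O(\beta^{-1}\ln(2\alpha\theta))\,\mathrm{ALG}$.*
2. *Under Assumption 1, $\mathbb E[\mathrm{ALG}]\ge(1-\beta-230\eta)\,\mathbb E[\mathrm{OPT}]$.*

**Earlier work.** The data-driven method of [1] selects a parameter within a class of threshold policies. Our benchmark is the offline optimum itself. Without data, Ekbatani et al. [2] determined the leading term of the logarithmic ratio for unit-size jobs that start on arrival.

With known distributions, Feng, Niazadeh and Saberi [3] obtained loss $O(\sqrt{\varepsilon\ln(1/\varepsilon)})$ for reusable resources with inventory $1/\varepsilon$. Their model also includes customer choice and durations that are unknown on arrival, which ours does not.

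With one sample, Ghuge, Singla and Wang [4] obtained near-optimal value for general online packing. Faw, Singla and Wang [5] improved the required budgets to nearly optimal ones. Applied to OKD, such bounds treat each slot as a separate resource, so the required capacity grows with the number of slots. Theorem 1 removes this dependence.

For weighted intervals with a sample, Göbel et al. [6] gave ratio $O(\log N)$ in arbitrary arrival order. Nearly logarithmic lower bounds hold for that problem even in random order or with known distributions [6, 7, 8]. Theorem 3 shows that a constant is possible when intervals arrive at their starting times. We know of no earlier single-sample guarantee for OKD that is independent of the durations, the values and the number of items.

Several ingredients are borrowed. Solving a sampled LP together with the current item follows Kesselheim et al. [9]. Hybrids of sampled and real items appear in Azar, Kleinberg and Weinberg [10]. Averaging over subsamples is a form of bagging [11], and conditioning on the subsample before averaging was suggested by an argument of Ivanisvili, van Handel and Volberg [12]. The double use of Doob's inequality in Lemma 2 is due to Cairoli [13].

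## 3 Analysis of Admission Control

**Lemma 1.** *Algorithm 2 outputs $y_j\le\xi_j$ and has the following properties.*

*(a) On every input and for all $m,t$,*
$$\sum_{j:\,t\in\mathcal T_j}b_{jm}y_j\le(1+12\eta)\sum_{j:\,t\in\mathcal T_j}b_{jm}c_j+16\eta.$$

*(b) Suppose that the intervals, sizes and rates are fixed, and that the requests are listed in arrival order and satisfy Assumption 2 for some knapsack. If the pairs $(\xi_j,c_j)$ are independent and $\mathbb E\xi_j=\mathbb Ec_j=p_j$, then $\Pr[y_j=1]\ge(1-2\eta)p_j$ for every $j$.*

Part (b) places no bound on the offered load. Its proof uses a maximal inequality for *chains*, meaning families of sets totally ordered by inclusion. For numbers $Y_i$, write $Y(S)=\sum_{i\in S}Y_i$.

**Lemma 2.** *Let $0<\delta\le f\le1/2$ with $f\delta\ge8\varepsilon$. Let $Y_1,\dots,Y_J$ be independent, and suppose that for some $\mu_i\ge0$,*
$$|Y_i|\le\varepsilon,\qquad \mathbb EY_i=-f\mu_i,\qquad \mathbb EY_i^2\le2\varepsilon\mu_i.$$
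*Then, for every fixed chain $\mathcal C$ of subsets of $[J]$,*
$$\Pr\big[\exists A\in\mathcal C\text{ and a suffix }S\text{ of }A:\ Y(S)>\delta(1+\mu(A))\big]\le64(f/\delta)^2e^{-f\delta/(4\varepsilon)}.$$

*Proof.* Add $\emptyset$ and $[J]$ to the chain. Put $Z_i=Y_i+f\mu_i$ and $\lambda=f/(2\varepsilon)$. Then $\mathbb EZ_i=0$ and $|\lambda Z_i|\le1$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
$$\mathbb Ee^{\lambda Z_i}\le e^{2\varepsilon\lambda^2\mu_i}=e^{\lambda f\mu_i}.$$

Fix $F\subseteq[J]$ and let $\Phi(A,i)=\exp\big(\tfrac\lambda2Z(F\cap A\cap[i,\infty))\big)$. As $i$ decreases, each $\Phi(A,i)$ is a submartingale for the filtration $\sigma(Z_{i'}:i'\ge i)$. Hence so is $\max_{A\in\mathcal C}\Phi(A,i)$. Also, $\Phi(A,1)$ is a submartingale as $A$ grows along the chain. Two applications of Doob's $L^2$ inequality give
$$\mathbb E\max_{A\in\mathcal C,\,i}e^{\lambda Z(F\cap A\cap[i,\infty))}\le16\,\mathbb Ee^{\lambda Z(F)}\le16e^{\lambda f\mu(F)}.\tag{2}$$

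Let $h=\delta/(4f)$. For integers $1\le r\le q$, let $A_q$ be the largest member of $\mathcal C$ with $\mu(A_q)\le qh$. Let $F_{q,r}$ be the largest suffix of $A_q$ with $\mu(F_{q,r})\le rh$. These sets are deterministic.

Suppose that $A$ and $S=A\cap[i,\infty)$ witness the event in the lemma. Choose $q$ with $(q-1)h\le\mu(A)<qh$. Then $A\subseteq A_q$ and $\mu(A_q\setminus A)\le h$. So the set $S'=A_q\cap[i,\infty)$ satisfies $\mu(S')\le\mu(S)+h$.

Let $r\le q$ be the smallest positive integer with $\mu(S')\le rh$. Then $S\subseteq S'\subseteq F_{q,r}$ and $\mu(F_{q,r})\le\mu(S)+2h$. Consequently $S=F_{q,r}\cap A\cap[i,\infty)$, and
$$Z(S)>f\mu(S)+\delta(1+\mu(A))\ge f\mu(F_{q,r})+\delta/2+\delta h(q-1).$$
By (2), Markov's inequality and a union bound over $(q,r)$, the probability of the event is at most
$$16e^{-\lambda\delta/2}\sum_{q\ge1}q\,e^{-\lambda\delta h(q-1)}=\frac{16e^{-\lambda\delta/2}}{(1-e^{-\lambda\delta h})^2}\le16e^{-\lambda\delta/2}\Big(1+\frac1{\lambda\delta h}\Big)^2.$$
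Since $\lambda\delta\ge4$, we have $1+1/(\lambda\delta h)\le1+f/\delta\le2f/\delta$, which proves the bound. ∎

*Proof of Lemma 1(a).* Fix $m,t$. Let $A=\{j:t\in\mathcal T_j\}$ and $G=\sum_{j\in A}b_{jm}c_j$. Let $j_\ell$ be the last $j\in A$ with $\ell(j)\le\ell$, or $0$ if there is none, and put $j_{-1}=0$. Requests of $A$ after $j_{\ell^*}$ are rejected, so we may assume $j_{\ell^*}>0$.

Put $P=P_m(A_{j_{\ell^*}}(t))$. Request $j_{\ell^*}$ passes some level. Apply (1) at that level to $\tilde Y$ and the whole set $A_{j_{\ell^*}}(t)$. Since $f_\ell\le1/2$ and $\delta_\ell\le\eta$ at every level,
$$P/2-G\le\eta(2+P).$$
As $\eta\le1/6$, this gives $P\le3G+1$.

Now consider a level with $j_\ell>j_{\ell-1}$, and the block $A\cap(j_{\ell-1},j_\ell]$. Every request $j$ in this block has $\ell(j)\ge\ell$, so $y_j\le\xi_j^\ell$. The last request of the block passes level $\ell$, and the others form a suffix of $A_{j_\ell}(t)$. By (1),
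$$\sum_{j\in A\cap(j_{\ell-1},j_\ell]}b_{jm}(y_j-c_j)\le\delta_\ell(2+P)+\varepsilon\le\delta_\ell(3+P).$$
The last step uses $\delta_\ell=(\ell+1)\eta^2/f_\ell\ge2\eta^2\ge\varepsilon$. Sum over the blocks and use $\sum_\ell\delta_\ell\le4\eta$. The admitted load is at most $G+4\eta(3G+4)$, as claimed. ∎

*Proof of Lemma 1(b).* Fix a request $j$ with arrival time $a$, and drop the knapsack subscript. We first construct at most $3\kappa$ chains such that each $A_j(t)$ with $t\in\mathcal T_j$ is a disjoint union of at most two sets from these chains.

For $t\ge a+L$, all earlier requests have started. So $A_j(t)$ shrinks as $t$ grows, and these sets form one chain.

The remaining slots of $\mathcal T_j$ are consecutive and number at most $\min\{L,\overline D\}$. Divide them into at most $\kappa$ windows of at most $\underline D$ slots. An interval that meets a window contains its first or its last slot. For $t$ in the window, divide $A_j(t)$ into the requests that contain the first slot and those that do not. As $t$ increases, the first part shrinks and the second grows. Each window therefore needs two chains, for a total of at most $1+2\kappa\le3\kappa$.

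Fix $\ell,m$ and put $\mu_i=b_{im}p_i$. Both $Y^\ell_{im}$ and $\tilde Y^\ell_{im}$ have absolute value at most $\varepsilon$, mean $-f_\ell\mu_i$, and second moment at most $2b_{im}^2p_i\le2\varepsilon\mu_i$. Moreover,
$$1\le f_\ell/\delta_\ell\le4^\ell,\qquad f_\ell\delta_\ell=49(\ell+1)\,\varepsilon\ln(2M\kappa)\ge8\varepsilon.$$
If (1) fails, then one of the two parts of $A_j(t)$ witnesses the event of Lemma 2. A union bound over the two kinds of variables, the dimensions and the chains gives
$$\Pr[j\text{ fails level }\ell]\le6M\kappa\cdot64\cdot16^\ell\,(2M\kappa)^{-12(\ell+1)}\le192\cdot2^{-11}\cdot2^{-8\ell}\le4^{-\ell}/8.$$

Put $f_\infty=1$. Since $f_{\ell+1}=2f_\ell$ and $4f_{\ell^*}>1$,
$$\mathbb Ef_{\ell(j)}\le\eta+\sum_{\ell=0}^{\ell^*}4f_\ell\Pr[j\text{ fails level }\ell]\le2\eta.$$
Finally, $\ell(j)$ is independent of $(\xi_j,u_j)$. Hence $\Pr[y_j=1]=p_j(1-\mathbb Ef_{\ell(j)})\ge(1-2\eta)p_j$. ∎

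## 4 Proof of Theorem 1

Write $\mathcal H_B=\{\mathcal H_n\}_{n\in B}$. In the next two lemmas the trace is fixed, and the expectation is over a uniformly random split.

**Lemma 3.** *For every trace, $\mathbb E_\pi G^\pi_{kmt}\le1/3$ for all $k,m,t$, and*
$$\mathbb E_\pi\sum_{n\in V}\sum_kv_k(\mathcal H_n)\,z^B_{nk}(\mathcal H_n)=\mathbb E_\pi\,\mathrm{LP}_{1/3}(\mathcal H_B).$$

*Proof.* The vector $z^B_n(\mathcal H_n)$ depends on the split only through $B\setminus\{n\}$. It is therefore independent of which part contains $n$, and
$$\mathbb E_\pi\big[\mathbf 1\{n\in V\}\,z^B_n(\mathcal H_n)\big]=\mathbb E_\pi\big[\mathbf 1\{n\in B\}\,z^B_n(\mathcal H_n)\big].\tag{3}$$
For $n\in B$, the vectors $z^B_n(\mathcal H_n)$ are the rows of one and the same optimal solution of $\mathrm{LP}_{1/3}(\mathcal H_B)$. Weighting (3) by loads and summing gives the first claim. Weighting it by values gives the second. ∎

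**Lemma 4.** *For every trace, $\mathbb E_\pi\,\mathrm{LP}_{1/3}(\mathcal H_B)\ge\frac13(1-62\eta)\,\mathrm{LP}(\mathcal H)$.*

*Proof.* Let $x^*$ be optimal for $\mathrm{LP}(\mathcal H)$. For each $k$, run Algorithm 2 on the trace, with the size of item $n$ multiplied by $x^*_{nk}$, with $\xi_n=\mathbf 1\{n\in B\}$ and with $p_n=c_n=1/3$. Call the outputs $y_{nk}$.

By Lemma 1(a), every admitted load is at most $(1+12\eta)/3+16\eta=(1+60\eta)/3$. Hence the numbers $x^*_{nk}y_{nk}/(1+60\eta)$ form a feasible solution of $\mathrm{LP}_{1/3}(\mathcal H_B)$. By Lemma 1(b), its expected value is at least
$$\frac{1-2\eta}{3(1+60\eta)}\,\mathrm{LP}(\mathcal H)\ge\frac{1-62\eta}3\,\mathrm{LP}(\mathcal H).\qquad∎$$

**Feasibility.** Suppose that the algorithm does not abort. The credit load of the copy for $(\pi,k)$ in Step 3 is exactly $G^\pi_{kmt}$. Sum Lemma 1(a) over the $3Q$ splits and divide by $Q$:
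$$\sum_n\omega_{kmt}(\mathcal I_n)\,\bar x_{nk}\le(1+12\eta)\bar G_{kmt}+48\eta\le1+62\eta.$$
Now apply Lemma 1(a) to Step 5. Every final load is at most
$$(1+12\eta)(1-90\eta)(1+62\eta)+16\eta.$$
This is at most $1$, because $1-90\eta\le(1-12\eta)(1-62\eta)(1-16\eta)$.

**Value of one split.** For the analysis, define Steps 3 and 4 even when the algorithm aborts. Each of the $3Q$ splits is uniformly distributed. By Assumption 1, the conditional law of its hybrid instance $\mathcal U$ given $\pi$ is the law of $\mathcal I$. Thus $\mathcal U$ is independent of $\pi$.

Condition on $B$ and $\mathcal U$. This fixes the order, intervals and sizes of all requests in Step 3. The bits $\mathbf 1\{n\in W\}$ for $n\notin B$ remain independent and fair. Lemma 1(b) shows that the conditional expectation of $\sum_{n\in W}\sum_kv_k(\mathcal I_n)z^B_{nk}(\mathcal I_n)y^\pi_{nk}$ is at least
$$\frac{1-2\eta}2\sum_{n\notin B}\sum_kv_k(\mathcal U_n)z^B_{nk}(\mathcal U_n)=(1-2\eta)\,\mathbb E\Big[\sum_{n\in V}\sum_kv_k(\mathcal H_n)z^B_{nk}(\mathcal H_n)\ \Big|\ B,\mathcal U\Big].$$
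Remove the conditioning, apply Lemmas 3 and 4, and sum over the splits. Since $\mathcal H$ and $\mathcal I$ have the same law,
$$\mathbb E\sum_{n,k}v_{nk}\bar x_{nk}\ge(1-64\eta)\,\mathbb E[\mathrm{LP}(\mathcal I)].\tag{4}$$

**Loss from aborting.** Fix $\mathcal H$ and $\mathcal I$. For fixed $k,m,t$, the total validation load of the three rotations of a random split lies in $[0,N]$. By Lemma 3, its mean is at most $1$. Hoeffding's inequality gives
$$\Pr[\bar G_{kmt}>1+\eta]\le e^{-2Q\eta^2/N^2}\le\frac{\eta}{N^2KM}.$$
As a function of $t$, $\bar G_{kmt}$ attains its maximum at the starting slot of one of the $N$ trace items. So the conditional probability of aborting is at most $\eta/N$.

Every item is feasible on its own, so $\sum_{n,k}v_{nk}\bar x_{nk}\le N\cdot\mathrm{LP}(\mathcal I)$. Aborting therefore removes at most $\eta\,\mathbb E[\mathrm{LP}(\mathcal I)]$ from (4).

**Rounding.** Condition on everything except the coins of Step 5, and suppose there is no abort. The rates $p_{nk}$ are then fixed, and for each $k$ the demand bits are independent across items. Lemma 1(b) gives $\Pr[x_{nk}=1]\ge(1-2\eta)(1-90\eta)\bar x_{nk}$. Altogether,
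$$\mathbb E[\mathrm{ALG}]\ge(1-92\eta)(1-65\eta)\,\mathbb E[\mathrm{LP}(\mathcal I)]\ge(1-160\eta)\,\mathbb E[\mathrm{LP}(\mathcal I)].\qquad∎$$

## 5 Proof of Theorem 2

If $Z\sim\mathrm{Bin}(q,1/2)$, then
$$\mathbb E|Z-x|\ge\sqrt q/4\qquad\text{for every real }x.\tag{5}$$
Indeed, by symmetry and convexity the minimum is at $x=q/2$. For $X=Z-q/2$, we have $\mathbb EX^4\le3(\mathbb EX^2)^2$, so Hölder's inequality gives $\mathbb E|X|\ge\sqrt{\mathbb EX^2/3}=\sqrt{q/12}$.

Let $r=\lfloor\log_2\max\{M,\kappa-1\}\rfloor$, so that $\ln(2M\kappa)=O(r+1)$. In both constructions below, all items arrive in slot 1 and are ordered by index. An *absent* item has zero size and value. The trace is independent of the instance, so we treat it as part of the algorithm's randomness.

**Case $r<144$.** It suffices to show a loss of $\Omega(\sqrt\varepsilon)$, which follows from a standard example. Let $C=\lceil1/\varepsilon\rceil$. All items request the same slots, and present items have size $1/C$. First come $C$ items of value 1. Then come $C$ items of value 2, each present with probability $1/2$. Let $Z$ be the number of these that are present.

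The optimum is $C+Z$, with mean $3C/2$. An algorithm that leaves $x$ places free after the first group earns at most
$$C-x+2\min\{x,Z\}=C+Z-|Z-x|.$$
Since $x$ is independent of $Z$, (5) gives a relative loss of at least $1/(6\sqrt C)=\Omega(\sqrt\varepsilon)$.

**Case $r\ge144$.** We use nested requests, as in the interval lower bounds of [6, 7]. Take a complete binary tree with leaves at level $0$ and root at level $r$.

- If $2^r\le M$, identify the leaves with dimensions, and let all items request the same slots.
- Otherwise $2^r\le\min\{\alpha,L/\underline D\}$. Identify the leaves with consecutive blocks of $\underline D$ slots, beginning at slot 1.

In both cases, an item occupying exactly the leaves below a given node satisfies Assumption 2.

Let $q=\lceil1/(\varepsilon(r+1))\rceil$ and $C=(r+1)q$. Each node at level $j$ has $2q$ items, independently present with probability $1/2$. A present item has value $2^{j-r}$ and uses $1/C\le\varepsilon$ of every leaf below its node. Items arrive in increasing order of level. The value of a solution equals the average, over leaves, of the number of admitted items using the leaf.

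Offline, admit items greedily from the root downward. A leaf then carries $\min\{C,Z\}$ items, where $Z\sim\mathrm{Bin}(2C,1/2)$ counts the present items on its path to the root. Hence
$$C-\sqrt C/2\le\mathbb E[\mathrm{OPT}]\le C.\tag{6}$$

Now fix an online algorithm. At a node $\nu$, let $Z_\nu$ count the present items and let $R_\nu$ count those that are declined. Let $\Lambda_\nu$ be the largest number of admitted items from the subtree of $\nu$ that share a leaf. Then
$$\Lambda_\nu=Z_\nu-R_\nu+\max_{\nu'\text{ child of }\nu}\Lambda_{\nu'},\tag{7}$$
where the maximum is zero at a leaf.

Let $\bar R_j$ be the average of $R_\nu$ over level $j$. For $j<r$, let $\Delta_j$ be the average of $|\Lambda_\nu-\Lambda_{\nu'}|$ over sibling pairs at level $j$. Counting declined items gives
$$\mathbb E[\mathrm{ALG}]=C-\sum_{j\le r}\mathbb E\bar R_j.\tag{8}$$
Next, average (7) over each level, use $\max\{x,y\}=(x+y+|x-y|)/2$, and sum over the levels. This gives
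$$\mathrm{ALG}=\Lambda_{\rm root}-\frac12\sum_{j<r}\Delta_j\le C-\frac12\sum_{j<r}\Delta_j.\tag{9}$$

For siblings $\nu,\nu'$ at level $j$, the maxima in (7) are determined before level $j$ arrives. They are therefore independent of $Z_\nu-Z_{\nu'}+2q\sim\mathrm{Bin}(4q,1/2)$. By (5) and the triangle inequality,
$$\mathbb E\Delta_j+2\,\mathbb E\bar R_j\ge\sqrt q/2.$$
Averaging (8) with the expectation of (9) yields
$$\mathbb E[\mathrm{ALG}]\le C-r\sqrt q/8\le C-\sqrt{rC}/12.$$
By (6) and $r\ge144$, the relative loss is at least $\sqrt{r/C}/24$. Since $C\le1/\varepsilon+r+1$, this is $\Omega(\min\{1,\sqrt{\varepsilon r}\})$. ∎

## 6 Arbitrary Sizes & Worst-Case Guarantees

*Proof of Theorem 3.* Let $\Gamma=\lceil\max\{M,\ 2240^2\ln(2\kappa)\}\rceil$. Replace each size vector by its largest coordinate, and simulate Algorithm 1 on one-dimensional knapsacks of capacity $\Gamma$. A feasible solution of the original instance has scalar load at most $M\le\Gamma$, so it is feasible in the simulation. The simulation has relative sizes at most $1/\Gamma$, and hence $\eta\le1/320$. By Theorem 1, it earns at least $\mathbb E[\mathrm{OPT}]/2$ in expectation.

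The items admitted to one simulated knapsack can be divided into $4\Gamma$ color classes, each of scalar load at most one. To see this, process them by starting slot and use first fit, with $2\Gamma$ colors for sizes above $1/2$ and $2\Gamma$ colors for the rest. If an item fits in none of its colors, then each of these colors has load above $1/2$ at the item's starting slot. This contradicts the load bound $\Gamma$.

When items start on arrival, this coloring is online. In general, we use the deterministic algorithm of Adamy and Erlebach [14]. It colors intervals with sizes in $[0,1]$ online, keeps the load of each color at most one, and uses at most a constant times the minimum number of colors. In either case, a fixed palette of $O(\Gamma)$ colors suffices.

Choose one color uniformly in advance, and carry out only the simulated assignments that receive it. The result is feasible and has expected value $\Omega(\mathbb E[\mathrm{OPT}]/\Gamma)$, where $\Gamma=O(M+\ln\kappa)$. ∎

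*Proof of Theorem 4.* Run the algorithm of [1] with capacities $\beta$ and Algorithm 1 with capacities $1-\beta$. If the condition on $\eta$ fails for the second run, let it decline everything; the second claim is then vacuous. Each algorithm updates its state as if all its decisions were carried out. Give each item the more valuable of the assignments proposed for it, if any. The result is feasible, and its value is at least that of either algorithm. The feasibility proof for Algorithm 1 was deterministic, so it holds for every trace.

Since $\varepsilon\le\beta/2$, first fit in order of starting slot divides an optimal solution into $\lceil2/\beta\rceil$ solutions that are feasible for capacities $\beta$. One of them has value $\Omega(\beta)\,\mathrm{OPT}$, so the first claim follows from [1].

For the second claim, note that $\mathrm{LP}_{1-\beta}\ge(1-\beta)\mathrm{LP}$ and that relative sizes in the second run are at most $2\varepsilon$. Theorem 1 gives the factor
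$$(1-\beta)(1-160\sqrt2\,\eta)\ge1-\beta-230\eta.\qquad∎$$

## References

[1] B. Sun, L. Yang, M. Hajiesmaili, A. Wierman, J. C. S. Lui, D. Towsley and D. H. K. Tsang. The online knapsack problem with departures. arXiv:2209.11934, 2022.

[2] F. Ekbatani, Y. Feng, I. Kash and R. Niazadeh. Online job assignment. arXiv:2506.06893, 2025.

[3] Y. Feng, R. Niazadeh and A. Saberi. Near-optimal Bayesian online assortment of reusable resources. arXiv:2512.06997.

[4] R. Ghuge, S. Singla and Y. Wang. Single-sample and robust online resource allocation. STOC 2025. arXiv:2505.02963.

[5] M. Faw, S. Singla and Y. Wang. Online allocation using few samples. arXiv:2609.17343, 2026.

[6] O. Göbel, M. Hoefer, T. Kesselheim, T. Schleiden and B. Vöcking. Online independent set beyond the worst-case: secretaries, prophets, and periods. ICALP 2014. arXiv:1307.3192.

[7] S. Im and Y. Wang. Secretary problems: laminar matroid and interval scheduling. SODA 2011.

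[8] S. Chawla, J. B. Miller and Y. Teng. Pricing for online resource allocation: intervals and paths. SODA 2019. arXiv:1708.00043.

[9] T. Kesselheim, K. Radke, A. Tönnis and B. Vöcking. Primal beats dual on online packing LPs in the random-order model. STOC 2014. arXiv:1311.2578.

[10] P. D. Azar, R. Kleinberg and S. M. Weinberg. Prophet inequalities with limited information. SODA 2014.

[11] L. Breiman. Bagging predictors. *Machine Learning* 24, 1996.

[12] P. Ivanisvili, R. van Handel and A. Volberg. Rademacher type and Enflo type coincide. *Annals of Mathematics* 192, 2020.

[13] R. Cairoli. Une inégalité pour martingales à indices multiples et ses applications. *Séminaire de Probabilités IV*, 1970.

[14] U. Adamy and T. Erlebach. Online coloring of intervals with bandwidth. WAOA 2003.
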